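\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Doubling Inequality at a $C^{1,\alpha}$ Boundary for the Clamped Kirchhoff--Love Plate with Lipschitz Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

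\noindent\textbf{Abstract.} We prove a doubling inequality at the boundary for the Kirchhoff--Love isotropic plate equation with homogeneous Dirichlet conditions, assuming only that the coefficients are Lipschitz and the boundary is $C^{1,\alpha}$. It is even enough that the normal has modulus of continuity $|\log t|^{-m}$, for a large absolute constant $m$. The result holds in every dimension, for a class of fourth-order equations, and the initial doubling ratio enters with an exponent arbitrarily close to the optimal value $1$. The Strong Unique Continuation Property at the Boundary (SUCPB) follows. We also show that the SUCPB fails for $m=1$: there is a planar $C^1$ domain in which a nontrivial clamped biharmonic function vanishes to infinite order at a boundary point.

\section{Introduction}

In the Kirchhoff--Love theory, the deflection $v$ of a thin isotropic plate with middle surface $\Omega\subset\R^2$ satisfies
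\begin{equation}\label{plate}
\dv\left(\dv\left(B(1-\nu)D^2v+B\nu\,\Delta v\,I\right)\right)=0\qquad\text{in }\Omega,
\end{equation}
where $B>0$ is the bending stiffness and $\nu$ is Poisson's coefficient. Suppose that the plate is clamped, that is $v=\partial v/\partial n=0$, near a point $P\in\partial\Omega$. The Strong Unique Continuation Property at the Boundary (SUCPB) is the implication
\[
\int_{\Omega\cap B_r(P)}v^2=O(r^k)\ \text{ as }r\to0,\text{ for every }k\quad\Longrightarrow\quad v\equiv0 .
\]
It follows from a doubling inequality
\begin{equation}\label{doub}
\int_{\Omega\cap B_{2r}(P)}v^2\le K\int_{\Omega\cap B_r(P)}v^2
\end{equation}
with $K$ independent of $r$. Estimates of this kind lead to optimal stability in inverse problems with unknown boundaries, see \cite{MRV19}.

For second order equations, \eqref{doub} has long been known in $C^{1,\alpha}$ and Dini domains \cite{AE,KN}. For plates, much more regularity has been required. Alessandrini, Rosset and Vessella \cite{ARV} proved the SUCPB for $B,\nu\in C^4$ and $\partial\Omega\in C^{6,\alpha}$. Under the same hypotheses Morassi, Rosset and Vessella \cite{MRV} proved \eqref{doub} with $K=CN^k$, where $N$ is a ratio of integrals of $v^2$ at a fixed scale and $k>1$ depends on the data. Supported plates are treated in \cite{MRSV}. These proofs use conformal maps, so they are two-dimensional, and a reflection which consumes derivatives of the coefficients. Recently Liu, Tian and Yang \cite{LTY} obtained doubling inequalities in every dimension for the constant coefficient equation $\Delta^2v=k^4v$ in $C^\infty$ domains; a local version is \cite[Theorem 3.1]{LT}. In their bound, too, the initial ratio is raised to an unspecified power. They also allow centers inside $\Omega$ and obtain the sharp dependence on $k$, two questions which are not considered here.

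Our main result, Theorem \ref{main}, gives \eqref{doub} for Lipschitz coefficients and $C^{1,\alpha}$ boundaries, in every dimension, with
\[
K=C_\delta\left(\frac{\int_{\Omega\cap B_{2R}(P)}v^2}{\int_{\Omega\cap B_{R}(P)}v^2}\right)^{1+\delta},\qquad 0<r\le R\le R_\delta,
\]
for every $\delta>0$. No exponent smaller than $1$ is possible. In fact the normal to $\partial\Omega$ only needs to have modulus of continuity $|\log t|^{-m}$, with $m$ large. Theorem \ref{counter} shows that a logarithmic condition cannot be avoided: for $m=1$ the SUCPB fails, already for $\Delta^2$ in the plane. This contrasts with planar harmonic functions, for which the SUCPB holds in all Lipschitz domains by conformal mapping and reflection. It contrasts also with biharmonic functions in an angle, which cannot vanish to infinite order at the vertex \cite{Koz}. We do not determine the critical value of $m$, and the Dini case remains open.

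The proof treats two ranges of scales. In the first we use a Carleman weight which increases in the direction of the inner normal, as in \cite{LRR}. In the second we use the weight $|x|^{-\tau}$ and perturb from the half-space, at a cost polynomial in $\tau$. This matching of two estimates is the scheme of \cite{LTY}, where the first one is obtained by pseudodifferential calculus up to the smooth boundary. The new point here is that the first range can be handled with no Carleman estimate at the boundary. We use an interior estimate, with a weight whose convexity blows up near the boundary and absorbs the singular coefficients produced by flattening. We stop it at distance of order $1/\tau$ from the boundary, and control the remaining layer by an elementary estimate for $\Delta^2$ in a strip. By letting the normal slope of the weight tend to zero at a summable rate, we get the exponent $1+\delta$.

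Section \ref{s2} contains the notation and the statements. In Section \ref{s3} we flatten the boundary and collect the weighted estimates. Theorem \ref{main} is proved in Section \ref{s4}, and Theorem \ref{counter} in Section \ref{s5}. The proofs of the three Carleman estimates are in the Appendix.

\section{Notation and main result}\label{s2}

Let $n\ge2$. We write $x=(x',y)\in\R^{n-1}\times\R$ and $\R^n_+=\{y>0\}$. The ball of center $0$ and radius $r$ is $B_r$, and $B_r^+=B_r\cap\R^n_+$, $\Omega_r=\Omega\cap B_r$. For matrices, $A:M=\sum A_{ij}M_{ij}$. The norm of $L^2(E)$ is $\|\cdot\|_E$, and $E$ is omitted when it is the whole domain of the function. For $m\ge1$ let
\[
\omega_m(t)=\left(\log(e/t)\right)^{-m}\ \text{ for }0<t\le1,\qquad\omega_m(t)=1\ \text{ for }t\ge1 .
\]

\begin{definition}[$C^{1,\omega_m}$ regularity]
We say that $\partial\Omega$ is \emph{of class $C^{1,\omega_m}$ at $0$, with constants $r_0,M_0$}, if, after a rotation, $\Omega_{r_0}=\{x\in B_{r_0}\ |\ y>g(x')\}$, where $g$ is a $C^1$ function on $\{|x'|<r_0\}$ with
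\[
g(0)=0,\qquad\nabla g(0)=0,\qquad|\nabla g(x')-\nabla g(z')|\le M_0\,\omega_m(|x'-z'|/r_0).
\]
\end{definition}

A $C^{1,\alpha}$ boundary, $0<\alpha\le1$, has this property for every $m$, at each of its points.

We consider functions $v\in H^2(\Omega_{r_0})$ which satisfy the Dirichlet conditions in the sense that
\begin{equation}\label{dir}
\chi v\in H^2_0(\Omega_{r_0})\qquad\text{for every }\chi\in C_0^\infty(B_{r_0}),
\end{equation}
and which solve
\begin{equation}\label{eq}
\int(A_2:D^2v)(A_1:D^2\zeta)=\int\left(G\cdot\nabla\zeta+G_0\zeta\right)\qquad\text{for every }\zeta\in C_0^\infty(\Omega_{r_0}).
\end{equation}
Here $A_1,A_2$ are real symmetric Lipschitz matrices, $G,G_0$ are measurable, and
\begin{gather}
|A_j(x)-I|\le\Lambda_0|x|/r_0,\qquad|\nabla A_j|\le\Lambda_0/r_0,\qquad j=1,2,\label{hypA}\\
r_0|G|+r_0^2|G_0|\le\Lambda_0\left(|D^2v|+r_0^{-1}|\nabla v|+r_0^{-2}|v|\right).\label{hypG}
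\end{gather}

Equation \eqref{plate} belongs to this class as soon as $B$ and $\nu$ are Lipschitz and $B(0)>0$. Indeed, the rows of $D^2v-\Delta v\,I$ are divergence free. Hence, for $b=B(1-\nu)$,
\[
\int b\,(D^2v:D^2\zeta-\Delta v\,\Delta\zeta)=-\int(D^2v-\Delta v\,I)\nabla b\cdot\nabla\zeta .
\]
So the weak form of \eqref{plate} is \eqref{eq} with
\[
A_1=I,\qquad A_2=\frac{B}{B(0)}I,\qquad G=\frac{(D^2v-\Delta v\,I)\nabla b}{B(0)},\qquad G_0=0 .
\]

\begin{theo}[\bf Doubling inequality at the boundary]\label{main}
Let $m=800$, let $\partial\Omega$ be of class $C^{1,\omega_m}$ at $0$ with constants $r_0,M_0$, and let $v$ satisfy \eqref{dir}--\eqref{hypG}. For every $\delta\in(0,1)$ there exists $C>2$, depending only on $n,\Lambda_0,M_0,\delta$, with the following property. If $0<r\le R\le r_0/C$ and $v\not\equiv0$ in $\Omega_R$, then
\begin{equation}\label{mainineq}
\int_{\Omega_{2r}}v^2\le CN^{1+\delta}\int_{\Omega_r}v^2,\qquad\text{where }N=\frac{\int_{\Omega_{2R}}v^2}{\int_{\Omega_R}v^2}.
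\end{equation}
\end{theo}

\begin{rem}
The choice $R=r_0/C$ gives the inequality of \cite[Theorem 2.2]{MRV}. The exponent in \eqref{mainineq} cannot be smaller than $1$. Indeed, $v=y\im(x_1+iy)^k$ is biharmonic and clamped in $\R^n_+$, and its doubling ratio equals $2^{2k+2+n}$ at every scale. We have not tried to optimize $m$.
\end{rem}

\begin{theo}[\bf Failure of the SUCPB in a $C^1$ domain]\label{counter}
There exist a domain $\Omega\subset\R^2$, with boundary of class $C^{1,\omega_1}$ at $0$, and a function $v\in C^2(\overline\Omega)$ such that
\[
\Delta^2v=0\ \text{ in }\Omega,\qquad v=|\nabla v|=0\ \text{ on }\partial\Omega,
\]
$v(x)=O(|x|^k)$ as $x\to0$ for every $k$, and $v$ does not vanish identically in any open subset of $\Omega$.
\end{theo}

\section{Preliminary results}\label{s3}

By scaling we take $r_0=1$. For $0<y\le10$ set
\[
\ell(y)=\log\frac{100}{y},\qquad\mu(y)=\frac{1}{y\,\ell(y)^2}.
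\]
Then $(1/\ell)'=\mu$, $c\le\mu\le1/y$, and $y|\mu'|+y^2|\mu''|\le C\mu$. For a function $w$ defined in a subset of $\R^n_+$, and for $\lambda\ge0$, we use the pointwise quantity
\[
[w]_\lambda=|D^2w|+(\lambda+y^{-1})|\nabla w|+(\lambda+y^{-1})^2|w| .
\]
Let $\HH$ be the space of functions in $H^2_0(\R^n_+)$ with bounded support. Supports are taken in $\R^n$, so they may meet $\{y=0\}$. Hardy's inequalities
\[
\int_0^\infty\frac{f^2}{y^2}\le4\int_0^\infty(f')^2,\qquad\int_0^\infty\frac{f^2}{y^4}\le\frac49\int_0^\infty\frac{(f')^2}{y^2},\qquad f\in C_0^\infty(0,\infty),
\]
give $\|[w]_0\|\le C\|D^2w\|=C\|\Delta w\|$ for $w\in\HH$. Conversely, if $w$ has bounded support and $[w]_0\in L^2$, then $w\in\HH$, as one sees by cutting $w$ off near $y=0$.

\begin{prop}[\bf Reduction to a flat boundary]\label{flat}
Under the hypotheses of Theorem \ref{main}, there exist $R_0,C_1>0$, depending only on $n,\Lambda_0,M_0$, such that the following holds. Let $R\le R_0$ and
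\[
\eta=\eta(R)=C_1\left(\log(1/R)\right)^{2-m}.
\]
Then there is a function $u$ on $B_4^+$, with $[u]_0\in L^2(B_4^+)$, such that
\begin{equation}\label{balls}
\tfrac12\|u\|_{B^+_{(1-\eta)s}}\le R^{-n/2}\|v\|_{\Omega_{sR}}\le2\|u\|_{B^+_{(1+\eta)s}},\qquad0<s\le3 .
\end{equation}
There are symmetric matrices $a_1,a_2$ and $p,F,F_0\in L^2_{loc}(B_4^+)$ such that
\begin{gather}
\int p\,a_1:D^2\zeta=\int(F\cdot\nabla\zeta+F_0\zeta)\qquad\text{for every }\zeta\in C_0^\infty(B_4^+),\label{sys1}\\
|p-a_2:D^2u|\le\eta\mu|\nabla u|,\qquad|F|+|F_0|\le\eta\mu[u]_0,\label{sys2}\\
|a_j-I|\le\eta,\qquad|\nabla a_j|\le\eta\mu.\label{sys3}
\end{gather}
Moreover,
\begin{equation}\label{pert}
\left|\int\Delta u\,\Delta\zeta\right|\le\eta\int[u]_0[\zeta]_0\qquad\text{for every }\zeta\in\HH\text{ supported in }B_4 .
\end{equation}
\end{prop}

\begin{proof}
Let $R\le10^{-4}$ and $\eta'=(\log(1/R))^{2-m}$. For $0<t\le10$ we have $\log(e/(Rt))\ge\ell(t)+\frac12\log(1/R)$, so that $\omega_m(Rt)\le C\eta'\ell(t)^{-2}$. Also $R\le C\eta'\mu$ and $R\le C\eta'$.

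We use the usual regularized flattening. Let $g_R(x')=g(Rx')/R$, let $\varrho$ be a mollifier supported in the unit ball of $\R^{n-1}$, and for $|x'|\le5$, $0\le y\le5$ put
\[
\gamma(x)=\int g_R(x'+yz')\varrho(z')\,dz',\qquad T(x)=(x',y+\gamma(x)).
\]
Clearly $|\nabla\gamma|\le C\eta'$. Every second derivative of $\gamma$ has the form $y^{-1}\int\nabla g_R(x'+yz')\cdot\widetilde\varrho(z')\,dz'$, with $\widetilde\varrho$ of mean zero. Hence
\[
|DT-I|\le C\eta',\qquad|T(x)-x|\le C\eta'|x|,\qquad|D^2T|\le C\omega_m(Ry)/y\le C\eta'\mu .
\]
For small $R$, the map $T$ is bi-Lipschitz and smooth for $y>0$. It sends $\{y=0\}$ to the graph of $g_R$, and the height of $T(x)$ above this graph lies between $y/2$ and $2y$. Set $v_R=v(R\,\cdot)$ and $u=v_R\circ T$. Then \eqref{balls} holds if $C_1$ is large. With $J=(DT)^{-1}$,
\begin{equation}\label{chain}
(D^2v_R)\circ T=J^tD^2u\,J+O(\eta'\mu|\nabla u|).
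\end{equation}
By \eqref{dir} and Hardy's inequalities on vertical lines, it follows that $[u]_0\in L^2(B_4^+)$.

The function $v_R$ solves \eqref{eq} with the matrices $A_j(R\,\cdot)$, and with data bounded by $\Lambda_0R(|D^2v_R|+|\nabla v_R|+|v_R|)$. Let $\widehat A_j=A_j(RT(\cdot))$ and
\[
p=(\det DT)\,\widehat A_2:(D^2v_R)\circ T,\quad a_1=J\widehat A_1J^t,\quad a_2=(\det DT)J\widehat A_2J^t .
\]
We test with $\zeta\circ T^{-1}$ and use \eqref{chain} for both $u$ and $\zeta$. The first order terms in $\zeta$ go into $F$. This gives \eqref{sys1}--\eqref{sys3} with $C\eta'$ in place of $\eta$. Since $\mu\le1/y$, these relations imply \eqref{pert} with $C\eta'$, first for $\zeta\in C_0^\infty(B_4^+)$ and then by density. It remains to take $C_1$ large.
\end{proof}

From now on $u$ is the function of Proposition \ref{flat}. We reduce $R_0$ so that $\eta$ is as small as needed in terms of $n$. Unless otherwise stated, constants depend only on $n$.

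We shall use two kinds of weights $e^\Theta$, each with its own parameter $\lambda$:
\begin{itemize}
\item[(W1)] $\Theta=b\cdot x'$, with $\lambda>0$ constant and $|b|\le10\lambda$;
\item[(W2)] $\Theta=(2-\tau)\log|x|$ and $\lambda=\tau/|x|$, with $\tau\ge2$. In this case elements of $\HH$ and cutoff functions are understood to vanish near the origin.
\end{itemize}
In both cases $|\nabla\Theta|\le C\lambda$ and $|D^2\Theta|+|\nabla\lambda|\le C\lambda^2$. For $w\in\HH$ define
\[
\|\Delta^2w\|_*=\sup\left\{\int\Delta w\,\Delta\zeta\ \Big|\ \zeta\in\HH,\ \|e^{-\Theta}[\zeta]_\lambda\|\le1\right\}.
\]

\begin{lem}[Energy estimates]\label{energy}
In cases {\rm(W1)} and {\rm(W2)}, every $w\in\HH$ satisfies
\begin{gather}
\|e^{\pm\Theta}[w]_\lambda\|\le C\|e^{\pm\Theta}(|D^2w|+\lambda|\nabla w|+\lambda^2|w|)\|,\label{hardy}\\
\|e^\Theta[w]_\lambda\|\le C\|\Delta^2w\|_*+C\|\lambda^2e^\Theta w\|.\label{en}
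\end{gather}
If $\chi\in C_0^\infty(B_4)$, $0\le\chi\le1$ and $\beta:=\lambda^{-1}|\nabla\chi|+\lambda^{-2}|D^2\chi|\le C$, then
\begin{equation}\label{cut}
\|\Delta^2(\chi u)\|_*\le C\|(\beta+\eta)e^\Theta[u]_\lambda\|_{\R^n_+\cap\,\supp\chi}.
\end{equation}
\end{lem}

\begin{proof}
The quantities $[e^{\pm\Theta}w]_\lambda$ and $e^{\pm\Theta}[w]_\lambda$ are comparable. So \eqref{hardy} follows from Hardy's inequalities applied to $e^{\pm\Theta}w$.

Let $z=e^\Theta w$ and $\zeta=e^\Theta z$. Then $\Delta w\,\Delta\zeta=(\Delta z+E_1)(\Delta z+E_2)$, with $|E_i|\le C(\lambda|\nabla z|+\lambda^2|z|)$. Integration by parts gives $\|\lambda\nabla z\|^2\le C\|\lambda^2z\|(\|\Delta z\|+\|\lambda\nabla z\|)$. Therefore
\[
\|[z]_\lambda\|^2\le C\int\Delta w\,\Delta\zeta+C\|\lambda^2z\|^2\le C\|\Delta^2w\|_*\|[z]_\lambda\|+C\|\lambda^2z\|^2,
\]
which is \eqref{en}.

Finally, for any $\zeta\in\HH$ we have $|\Delta(\chi u)\Delta\zeta-\Delta u\,\Delta(\chi\zeta)|\le C\beta[u]_\lambda[\zeta]_\lambda$ and $[\chi\zeta]_0\le C[\zeta]_\lambda$. Hence \eqref{cut} follows from \eqref{pert}.
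\end{proof}

\begin{lem}[Caccioppoli-type inequality]\label{cacc}
Let $E\subset B_3^+$ be measurable, and let $E(t)$ be the set of points of $\R^n_+$ at distance at most $t$ from $E$. For every constant $\lambda\ge2$,
\[
\|[u]_\lambda\|_E\le C\lambda^2\|u\|_{E(1/\lambda)} .
\]
\end{lem}

\begin{proof}
For $K\ge1$ and $k\ge0$, let $\lambda_k=2^kK\lambda$, $E_k=E((1-2^{-k})/\lambda)$ and $X_k=\|[u]_{\lambda_k}\|_{E_k}$. Apply \eqref{en} and \eqref{cut} with $\Theta=0$, the parameter $\lambda_k$, and a cutoff between $E_k$ and $E_{k+1}$, for which $\beta\le C/K$. We get
\[
X_k\le C(K^{-1}+\eta)X_{k+1}+C\lambda_k^2\|u\|_{E(1/\lambda)} .
\]
Choose $K$ so that $C(K^{-1}+\eta)\le1/8$. Since $X_k=O(4^k)$, iteration gives the claim.
\end{proof}

The next three propositions are proved in the Appendix. The first is a version, in negative norms, of the half-space estimate in \cite[Lemma 4.3]{LTY}.

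\begin{prop}[\bf Carleman estimate in the half-space]\label{half}
In case {\rm(W2)}, if $\tau+\frac n2\in\Z+\frac12$, then
\[
\|e^\Theta[w]_\lambda\|\le C\tau^5\|\Delta^2w\|_*\qquad\text{for every }w\in\HH .
\]
\end{prop}

\begin{prop}[\bf Carleman estimate in a strip]\label{strip}
In case {\rm(W1)}, if $L\ge1$ and $w\in\HH$ is supported in $\{y\le L/\lambda\}$, then
\[
\|e^\Theta[w]_\lambda\|\le CL^4\|\Delta^2w\|_* .
\]
\end{prop}

The third estimate involves parameters subject to
\begin{equation}\label{par}
0<\ep\le\overline\ep,\qquad\tau\ge\ep^{-60},\qquad\eta\le\ep^{30},
\end{equation}
where $\overline\ep>0$ is small and depends only on $n$. Let $y_0=\ep^{-5}/\tau$ and
\[
\Psi_0(x)=\tau\left(-\log|x|+\ep|x|^2\right),\qquad\Psi(x)=\Psi_0(x)+\psi(y).
\]
Here $\psi$ is continuous, $\psi=0$ for $y\le y_0$, and
\[
\psi'(y)=\ep\tau\left(1+\frac1{\ell(y)}\right)-\frac{\ep^{-3}}{y}\qquad\text{for }y_0<y\le4 .
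\]
On this interval we set
\[
\kappa(y)=\ep^2\psi''(y)=\ep^3\tau\mu(y)+\ep^{-1}y^{-2}.
\]
The following bounds on $(y_0,4]$ are immediate:
\begin{equation}\label{kappa}
\begin{gathered}
\tfrac12\ep\tau\le\psi'\le2\ep\tau,\qquad1\le\kappa\le2\ep^8\tau^2,\qquad y|\kappa'|+y^2|\kappa''|\le C\kappa,\\
\tau\le C\ep^{-3}\kappa,\qquad y^{-2}\le\ep\kappa,\qquad\eta\mu\le\ep\kappa/\tau\le\ep\kappa^{1/2}.
\end{gathered}
\end{equation}
Let $U=\{\frac18<|x|<4,\ y>y_0\}$ and $U'=\{\frac14<|x|<3,\ y>2y_0\}$.

\begin{prop}[\bf Interior Carleman estimates]\label{inter}
Assume \eqref{par}, and let $a$ be a symmetric matrix satisfying \eqref{sys3}. If $w\in H^2$ has compact support in $U'$, then
\begin{equation}\label{c1}
\tau^{-1}\|\kappa e^\Psi[w]_\tau\|\le C\|\kappa^{1/2}e^\Psi a:D^2w\| .
\end{equation}
If $q,f,f_0\in L^2$ have compact support in $U'$ and $\partial_i\partial_j(a_{ij}q)=-\dv f+f_0$ in the sense of distributions, then
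\begin{equation}\label{c2}
\|\kappa^{1/2}e^\Psi q\|\le C\|e^\Psi(|f|+\tau^{-1}|f_0|)\| .
\end{equation}
\end{prop}

\section{Proof of the main theorem}\label{s4}

Given $s\in(0,1]$ and $\sigma\in[1/\tau,1/100]$, consider the following subsets of $\R^n_+$:
\begin{gather*}
\A=\{(1-3\sigma)s\le|x|\le2(1-4\sigma)\},\\
S=\{(1-4\sigma)s<|x|<(1-3\sigma)s\}\cup\{2(1-4\sigma)<|x|<2(1-3\sigma)\}.
\end{gather*}
Fix a radial cutoff $\chi$, with $0\le\chi\le1$, such that $\chi=1$ on $\A$, $\R^n_+\cap\supp\chi\subset\A\cup S$, and $|D^j\chi|\le C(\tau/|x|)^j$ for $j=1,2$.

Our first lemma shows that the Dirichlet conditions prevent $u$ from decaying exponentially as one moves away from the boundary.

\begin{lem}[Boundary layer]\label{layer}
Assume \eqref{par}, $s\in[\frac12,1]$ and $\sigma=\ep$. Let $L=\ep^{-6}$, $y_1=L/\tau$ and $W=e^{\Psi_0}[u]_\tau$. Then
\[
\|W\|_{\A\cap\{y<y_1\}}\le CL^4\left(\|W\|_{\A\cap\{y_1<y<2y_1\}}+\|W\|_S\right).
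\]
\end{lem}

\begin{proof}
Tile $\R^{n-1}$ with cubes $Q$ of side $L^5/\tau$, and keep those for which $Q\times(0,y_1)$ meets $\A$. Let $x'_Q$ be the center of $Q$ and $Q^*=2Q\times(0,2y_1)$. Near $Q^*$ we have $|\nabla\Psi_0|\le10\tau$ and $|D^2\Psi_0|\le C\tau$. Moreover $\partial_y\Psi_0(x'_Q,0)=0$. Thus, with $b=\nabla_{x'}\Psi_0(x'_Q,0)$,
\[
|\Psi_0(x)-\Psi_0(x'_Q,0)-b\cdot(x'-x'_Q)|\le CL^{10}/\tau\le C\qquad\text{in }Q^* .
\]
So, in $Q^*$, the weight $e^{\Psi_0}$ is comparable to a constant multiple of a weight (W1) with $\lambda=\tau$.

Let $\chi_Q=\chi(x)\theta_Q(x')\theta(y)$. Here $\theta_Q$ is a standard cutoff equal to $1$ on $Q$ and supported in $2Q$, and $\theta$ is one equal to $1$ for $|y|\le y_1$ and supported in $|y|<2y_1$. The function $\beta$ associated with $\chi_Q$ is bounded by $C$ everywhere, and by $CL^{-5}$ on $\A\cap\{y<y_1\}$. Also $\eta\le L^{-5}$. By Proposition \ref{strip} and \eqref{cut},
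\[
\|W\|^2_{\A\cap(Q\times(0,y_1))}\le CL^8\left(L^{-10}\|W\|^2_{Q^*\cap\A\cap\{y<y_1\}}+\|W\|^2_{Q^*\cap\A\cap\{y>y_1\}}+\|W\|^2_{Q^*\cap S}\right).
\]
The sets $Q^*$ have bounded overlap. We sum over $Q$ and absorb the first term on the right, which is possible for small $\overline\ep$.
\end{proof}

\begin{lem}\label{annulus}
Assume \eqref{par}, $s\in[\frac12,1]$ and $\sigma=\ep$. Then
\[
\|e^\Psi[u]_\tau\|_\A\le e^{C\ep\tau}\|e^\Psi[u]_\tau\|_S .
\]
\end{lem}

\begin{proof}
Put $V=e^\Psi[u]_\tau$, $\A_0=\A\cap\{y<4y_0\}$ and $\A_1=\A\setminus\A_0$. Let $\xi=\chi(x)\theta(y)$, where now $\theta=0$ for $y\le3y_0$ and $\theta=1$ for $y\ge4y_0$. Then $\supp\xi\subset U'$, $\xi=1$ on $\A_1$, and $|D^j\xi|\le C\tau^j$. By \eqref{sys1}, the function $q=\xi p$ satisfies the hypothesis of \eqref{c2} with $a=a_1$ and
\[
f=\xi F-2p\,a_1\nabla\xi,\qquad f_0=\xi F_0+F\cdot\nabla\xi-p\,a_1:D^2\xi .
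\]
By \eqref{sys2} and \eqref{kappa},
\[
|f|+\tau^{-1}|f_0|+\kappa^{1/2}|a_2:D^2(\xi u)-\xi p|\le
\begin{cases}C\ep\kappa\tau^{-1}[u]_\tau&\text{on }\A_1,\\ C\tau[u]_\tau&\text{on }(\A_0\cup S)\cap\supp\xi.\end{cases}
\]
Apply \eqref{c1} to $w=\xi u$ with $a=a_2$, and then \eqref{c2}. We obtain
\[
\tau^{-1}\|\kappa V\|_{\A_1}\le C\ep\tau^{-1}\|\kappa V\|_{\A_1}+C\tau\|V\|_{\A_0\cup S}.
\]
For small $\overline\ep$, this gives
\begin{equation}\label{A1}
\|\kappa V\|_{\A_1}\le C\tau^2\left(\|V\|_{\A_0}+\|V\|_S\right).
\end{equation}

We now use the growth of $\psi$. On $\A_0$ we have $\psi\le8\ep^{-4}$. For $y_1<y<2y_1$ we have $\psi\ge\frac14\ep^{-5}$ and $\kappa\ge\frac14\ep^{11}\tau^2$. Since $4y_0<y_1$, Lemma \ref{layer} yields
\begin{equation}\label{A0}
\tau^2\|V\|_{\A_0}\le C\ep^{-35}e^{8\ep^{-4}-\frac14\ep^{-5}}\|\kappa V\|_{\A_1}+C\tau^2\ep^{-24}e^{8\ep^{-4}}\|V\|_S .
\end{equation}
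The coefficient of $\|\kappa V\|_{\A_1}$ tends to zero with $\ep$. Hence \eqref{A1} and \eqref{A0} give
\[
\|\kappa V\|_{\A_1}+\tau^2\|V\|_{\A_0}\le C\tau^2\ep^{-24}e^{8\ep^{-4}}\|V\|_S .
\]
The lemma follows, because $\kappa\ge1$ and $\tau\ge\ep^{-60}$.
\end{proof}

\begin{lem}[Three spheres inequalities]\label{three}
Let $R\le R_0$ and $M(t)=R^{-n/2}\|v\|_{\Omega_{tR}}$. The inequality
\begin{equation}\label{3s}
t^{-\tau}M(t)\le\mathcal K\left(s^{-\tau}M(s)+2^{-\tau}M(2)\right),\qquad s\le t\le2,
\end{equation}
holds in each of the following cases:
\begin{itemize}
\item[\rm(i)] $\frac12\le s\le1$, \eqref{par} is satisfied, and $\mathcal K=e^{C\ep\tau}$;
\item[\rm(ii)] $0<s\le1$, $\tau\ge\overline\tau(n)$, $\tau+\frac n2\in\Z+\frac12$, $\eta\tau^6\le1$, and $\mathcal K=C\tau^5$.
\end{itemize}
\end{lem}

\begin{proof}
Take $\sigma=\ep$ in case (i) and $\sigma=1/\tau$ in case (ii), so that $\eta\le\sigma$. Let $Y=|x|^{2-\tau}[u]_{\tau/|x|}$. We claim that
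\begin{equation}\label{ann}
\||x|^{-\tau}u\|_\A\le\mathcal K'\|Y\|_S,
\end{equation}
with $\mathcal K'=e^{C\ep\tau}$ in case (i) and $\mathcal K'=C\tau^3$ in case (ii).

In case (i), this follows from Lemma \ref{annulus}, since $0\le\Psi+\tau\log|x|\le C\ep\tau$. In case (ii), Proposition \ref{half} and \eqref{cut} give
\[
\|Y\|_\A\le C\tau^5\left(\eta\|Y\|_\A+\|Y\|_S\right).
\]
Here $C\tau^5\eta\le C/\tau\le\frac12$, and $Y\ge\tau^2|x|^{-\tau}|u|$. So \eqref{ann} holds again.

Next we apply Lemma \ref{cacc} to the two annuli which form $S$, with $\lambda=\tau/s$ and $\lambda=\tau/2$ respectively. The enlarged annuli lie in $B_{(1-2\sigma)s}$ and $B_{2(1-2\sigma)}$. By \eqref{balls},
\begin{equation}\label{YS}
\|Y\|_S\le C\tau^2e^{C\sigma\tau}\left(s^{-\tau}M(s)+2^{-\tau}M(2)\right).
\end{equation}
If $(1+\sigma)t\le2(1-4\sigma)$, then \eqref{balls} also gives
\[
M(t)\le2\|u\|_{B^+_{(1+\sigma)t}}\le4M(s)+2e^{\sigma\tau}t^\tau\||x|^{-\tau}u\|_\A,
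\]
and \eqref{3s} follows from \eqref{ann} and \eqref{YS}. For the remaining $t$ we simply have $t^{-\tau}M(t)\le e^{C\sigma\tau}2^{-\tau}M(2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\NN(r)=\log_2(\|v\|_{\Omega_{2r}}/\|v\|_{\Omega_r})$. We have to show that $\NN(r)\le(1+\delta)\NN(R)+C$ for $r\le R$.

Suppose that $M(1)>0$, that \eqref{3s} holds, and that $\tau\ge\NN(R)+\log_2(2\mathcal K)$. Then $\mathcal K2^{-\tau}M(2)\le\frac12M(1)$, and \eqref{3s} with $t=1$ gives
\[
2^{-\tau}M(2)\le\frac{M(1)}{2\mathcal K}\le s^{-\tau}M(s).
\]
In particular $M(s)>0$. Using \eqref{3s} again, with $t=2s$, we find
\begin{equation}\label{step}
\NN(sR)\le\tau+\log_2(2\mathcal K).
\end{equation}

In case (i) of Lemma \ref{three} we have $\log_2(2\mathcal K)\le C_2\ep\tau$, and we may assume $C_2\overline\ep\le\frac12$. Choose $\tau=(1-C_2\ep)^{-1}\max\{\NN(R),\ep^{-60}\}$. Then, if $\ep\le\overline\ep$ and $\eta(R)\le\ep^{30}$,
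\begin{equation}\label{high}
\NN(r)\le(1+4C_2\ep)\max\{\NN(R),\ep^{-60}\}\qquad\text{for }R/2\le r\le R .
\end{equation}

Let $\delta'=\delta/10$. In case (ii), given $X\ge\NN(R)$, choose an admissible $\tau$ between $(1+\delta')X$ and $(1+\delta')X+1$. If $X$ exceeds some $X_0=X_0(n,\delta)$, then $\overline\tau\le\tau\le3X$ and $\log_2(2\mathcal K)\le\delta'X-1$. Hence, if $X\ge\max\{\NN(R),X_0\}$ and $\eta(R)(3X)^6\le1$,
\begin{equation}\label{low}
\NN(r)\le(1+2\delta')X\qquad\text{for }0<r\le R .
\end{equation}

We now iterate \eqref{high} until \eqref{low} becomes applicable. Let $J$ be a large integer and $R\le2^{-J}$. For $j\ge0$ put $R_j=2^{-j}R$ and $\ep_j=(J+j)^{-2}$. Then $\eta(R_j)\le C_3(J+j)^{2-m}$, with $C_3=C_1(\log2)^{2-m}$. Since $m>722$, we can fix $J$, depending only on $n,\Lambda_0,M_0,\delta$, so that
\begin{gather*}
2^{-J}\le R_0,\qquad J^{-2}\le\overline\ep,\qquad J^{120}\ge X_0,\qquad6^6C_3J^{722-m}\le1,\\
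\prod_{j\ge0}(1+4C_2\ep_j)\le1+\delta',\qquad(1+1/J)^{120}\le1+\delta' .
\end{gather*}
In particular $\eta(R_j)\le\ep_j^{30}$ for every $j$.

Let $k\ge0$ be the least integer such that $(J+k)^{120}\ge\NN(R)$, and let $X=(1+\delta')(J+k)^{120}$. For $j<k$ we have $\ep_j^{-60}\le(J+k)^{120}$. So \eqref{high}, applied at $R_0=R,R_1,\dots,R_{k-1}$, gives
\[
\NN(r)\le X\qquad\text{for }R_k\le r\le R .
\]
Moreover $\eta(R_k)(3X)^6\le6^6C_3(J+k)^{722-m}\le1$. Thus \eqref{low} applies at $R_k$, and $\NN(r)\le(1+2\delta')X$ for all $r\le R$. Finally, by the minimality of $k$, we have $(J+k)^{120}\le(1+\delta')\NN(R)+J^{120}$. Therefore
\[
\NN(r)\le(1+\delta)\NN(R)+2J^{120}.\qedhere
\]
\end{proof}

\begin{cor}[\bf SUCPB]\label{sucpb}
Under the hypotheses of Theorem \ref{main}, suppose that $\int_{\Omega_r}v^2=O(r^k)$ as $r\to0$, for every $k$. Then $v=0$ in $\Omega_{r_0/C}$, where $C$ depends only on $n,\Lambda_0,M_0$. If in addition $\Omega$ is connected and $v\in H^2_{loc}(\Omega)$ solves \eqref{plate} in $\Omega$, with $B>0$ and $\nu$ locally Lipschitz, then $v\equiv0$ in $\Omega$.
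\end{cor}

\begin{proof}
Take $\delta=\frac12$ and $R=r_0/C$. If $v\not\equiv0$ in $\Omega_R$, then \eqref{mainineq} gives $\int_{\Omega_{2^{-j}R}}v^2\ge(CN^2)^{-j}\int_{\Omega_R}v^2$ for all $j$. This contradicts the hypothesis.

For the second assertion, let $Z$ be the largest open subset of $\Omega$ on which $v=0$, and suppose $Z\ne\Omega$. Then there is a ball $B_\rho(x_0)\subset Z$, with $B_{4\rho}(x_0)\Subset\Omega$, whose boundary is not contained in $Z$. For $\rho/2<\rho'<\rho$, the function $v$ is a solution in $B_{4\rho}(x_0)\setminus\overline{B_{\rho'}(x_0)}$ which vanishes near the inner sphere. By the first assertion, applied at each point of this sphere, $v$ vanishes in a neighborhood of it whose width is independent of $\rho'$. Letting $\rho'\to\rho$, we reach a contradiction.
\end{proof}

\section{The counterexample}\label{s5}

We use Goursat's representation of biharmonic functions, together with the classical method of Muskhelishvili \cite{Mu} for domains given by rational conformal maps. Our map has infinitely many poles, which accumulate at the boundary. For a meromorphic function $f$ we write $f^*(z)=\overline{f(\bar z)}$. We call a function \emph{flat} on a set if it is $O(|z|^k)$, for every $k$, as $z\to0$ in that set.

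\begin{proof}[Proof of Theorem \ref{counter}]
Let $\rho_j=4^{-j}$ for $j\ge0$, and let $K$ be a large integer. In the sector $\Sigma=\{z\ne0\ |\ \im z>-|z|/2\}$ we have $|z+i\rho_j|\ge\frac12(|z|+\rho_j)$. Denote by $j(z)$ the number of indices $k$ with $\rho_k>|z|$.

\medskip\noindent\emph{Step 1: a flat holomorphic function.} Let
\[
f(z)=z^K\prod_{k\ge0}\frac{z}{z+i\rho_k},\qquad q(z)=\frac{zf'(z)}{f(z)}=K+\sum_{k\ge0}\frac{i\rho_k}{z+i\rho_k}.
\]
The function $f$ is flat on every set where $|z+i\rho_k|\ge c(|z|+\rho_k)$ for all $k$. Indeed, the factors with $\rho_k\le|z|$ have bounded product, while the product of the others is at most $C^j4^{-j(j-1)/2}$, with $j=j(z)$. In particular $f$ and $f'=qf/z$ are flat on $\Sigma$.

The numbers $q_j=q(i\rho_j)=K+\sum_k\rho_k/(\rho_j+\rho_k)$ satisfy $q_j\ge K+j/2$ and $0<q_{j+1}-q_j<1$. The function $f^*$ has simple poles at the points $i\rho_j$, and a direct computation gives
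\begin{equation}\label{res}
\frac{\operatorname{Res}_{i\rho_j}f^*}{f'(i\rho_j)}=-\rho_j^2b_j,\qquad b_j=\frac2{q_j}\prod_{k\ne j}\frac{\rho_j+\rho_k}{\rho_j-\rho_k}=(-1)^j\frac{2\pi_j\pi_\infty}{q_j},
\end{equation}
where $\pi_j=\prod_{l=1}^j\frac{1+4^{-l}}{1-4^{-l}}$. Until $K$ is fixed, the constants below do not depend on it. We have $|b_j+b_{j+1}|\le C(K+j)^{-2}+C4^{-j}(K+j)^{-1}$, and hence
\[
|b_j|+\Big|\sum_{k\ge j}b_k\Big|\le\frac C{K+j}.
\]
For a bounded real sequence $X=(X_k)$, write $|X|_\infty=\sup|X_k|$. Summation by parts gives, for $l\ge j$,
\begin{equation}\label{abel}
\Big|\sum_{k=j}^lb_kX_k\Big|\le\frac{C|X|_\infty}{K+j}+C\sum_{k\ge j}\frac{|X_{k+1}-X_k|}{K+k}.
\end{equation}

\medskip\noindent\emph{Step 2: the conformal map.} Given such a sequence $X$, put
\[
\Phi(z)=z+\sum_{k\ge0}\frac{b_kX_k\rho_k^2}{z+i\rho_k},\qquad\text{so that}\qquad\Phi'(z)=1+\sum_{k\ge0}b_kX_k\left(\frac{i\rho_k}{z+i\rho_k}\right)^2 .
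\]
For $z\in\Sigma$ and $j=j(z)$, splitting the sums at $k=j$ gives
\begin{equation}\label{phi}
\Big|\Phi'(z)-1-\sum_{k<j}b_kX_k\Big|+|z\Phi''(z)|\le C\sum_{k\ge0}4^{-|k-j|}|b_kX_k|\le\frac{C|X|_\infty}{K+j}.
\end{equation}
We want to choose $X$ so that
\begin{equation}\label{fix}
X_j=\Phi'(i\rho_j)\qquad\text{for every }j\ge0 .
\end{equation}
This is the linear equation $X=1+\mathcal TX$, where $(\mathcal TX)_j=\sum_kb_kX_k\rho_k^2(\rho_j+\rho_k)^{-2}$. By \eqref{phi},
\begin{equation}\label{incr}
|(\mathcal TX)_{j+1}-(\mathcal TX)_j|\le\frac{C|X|_\infty}{K+j}.
\end{equation}
Consider the complete norm $|X|_\infty+\sup_j(K+j)^{1/2}|X_{j+1}-X_j|$. By \eqref{abel}, \eqref{phi} and \eqref{incr}, the operator $\mathcal T$ has norm at most $CK^{-1/2}$. So, for large $K$, \eqref{fix} has a solution with $|X|_\infty\le2$.

For this solution, \eqref{incr} gives $|X_{j+1}-X_j|\le C/(K+j)$. Then \eqref{abel} shows that $\sum b_kX_k$ converges, with tails bounded by $C/(K+j)$. Define the real number $\Phi'(0)=1+\sum b_kX_k$. From \eqref{phi} we obtain, in $\Sigma$,
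\begin{equation}\label{phi2}
|\Phi'(z)-1|\le\frac CK,\qquad|\Phi'(z)-\Phi'(0)|+|z\Phi''(z)|\le\frac C{K+j(z)}.
\end{equation}
We fix $K$ so large that $|\Phi'-1|\le1/10$.

In the closed upper half-plane, $\Phi'$ has modulus of continuity $C\omega_1$. To see this, let $t=|z-z'|\le1$. If $|z|\le2\sqrt t$, use the bound on $\Phi'-\Phi'(0)$ at both points. Otherwise $|\Phi''|\le C/\sqrt t$ on the segment joining them.

Since $\Phi(z)-z$ has small Lipschitz constant, $\Phi$ is a bi-Lipschitz conformal map of the upper half-plane onto the domain $\Omega$ lying above the graph $\Phi(\R)$. This graph is of class $C^{1,\omega_1}$, and it has a horizontal tangent at $P=\Phi(0)$.

\medskip\noindent\emph{Step 3: the solution.} In $\Sigma$ define
\[
h=-f^*-\Phi^*\frac{f'}{\Phi'}.
\]
Its only possible poles are simple ones at the points $i\rho_j$. By \eqref{res} and \eqref{fix}, the residue at $i\rho_j$ is
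\[
\rho_j^2b_jf'(i\rho_j)\left(1-\frac{X_j}{\Phi'(i\rho_j)}\right)=0 .
\]
Thus $h$ is holomorphic in $\Sigma$. Outside the discs $|z-i\rho_j|<\rho_j/4$, the function $f^*$ is flat and $\Phi^*$ is bounded near $0$. So $h$ is flat on the part of $\Sigma$ outside these discs, and then on all of $\Sigma$ by the maximum principle. By Cauchy's estimates, $f''$ and $h'$ are flat on the closed upper half-plane.

Let $f_1=f\circ\Phi^{-1}$, and let $f_2$ be the primitive of $h\circ\Phi^{-1}$ in $\Omega$ which vanishes at $P$. The function
\[
v(\zeta)=\re\left(\bar\zeta f_1(\zeta)+f_2(\zeta)\right)
\]
is biharmonic in $\Omega$. By \eqref{phi2} and the flatness just proved, $v\in C^2(\overline\Omega)$, and $v,\nabla v,D^2v$ are $O(|\zeta-P|^k)$ for every $k$. Furthermore
\[
2(\partial_\zeta v)(\Phi(z))=\overline{\Phi(z)}\,\frac{f'(z)}{\Phi'(z)}+\overline{f(z)}+h(z),
\]
and this vanishes for real $z\ne0$, by the definition of $h$. Hence $\nabla v=0$ on $\partial\Omega$, and so $v=v(P)=0$ on $\partial\Omega$. Finally, $\Delta v=4\re f_1'$. The holomorphic function $f_1'$ tends to zero at $P$ and is not identically zero, so it is not constant. Therefore $v$ does not vanish identically in any open set. A translation moves $P$ to the origin.
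\end{proof}

\section{Appendix}

Propositions \ref{half} and \ref{strip} are proved by duality. In both cases, in view of \eqref{en}, we only have to estimate $w$ itself.

\begin{proof}[Proof of Proposition \ref{half}]
For functions on $\R^n\setminus\{0\}$, set
\[
\|q\|_{k,\sigma}=\sum_{j\le k}\tau^{-j}\||x|^{\sigma+j}D^jq\| .
\]
Let $\sigma+\frac n2\in\Z+\frac12$ and $|\sigma|\le2\tau$. We first construct, by the method of Kondrat'ev \cite{Kon}, a right inverse $\mathcal E_\sigma$ of $\Delta$ in $\R^n\setminus\{0\}$. It preserves oddness in $y$ and satisfies
\begin{equation}\label{E}
\|\mathcal E_\sigma f\|_{k+2,\sigma-2}\le C\|f\|_{k,\sigma},\qquad k=0,2 .
\end{equation}
Write $|x|=e^t$, $q=e^{\gamma t}\widetilde q$ and $|x|^2f=e^{\gamma t}\widetilde f$, with $\gamma=2-\sigma-\frac n2$. The norms of $\widetilde q$ and $\widetilde f$ in $L^2(\R\times\mathbb S^{n-1})$ are $\||x|^{\sigma-2}q\|$ and $\||x|^\sigma f\|$. On spherical harmonics of degree $l$, after Fourier transform in $t$, the equation $\Delta q=f$ becomes multiplication by
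\[
(\gamma+i\xi-l)(\gamma+i\xi+l+n-2).
\]
This has modulus at least $\frac14$, since $\gamma\in\Z+\frac12$. Dividing by it, we define $q=\mathcal E_\sigma f$, and $\||x|^{\sigma-2}q\|\le4\||x|^\sigma f\|$. Interior estimates for $\Delta$ on the balls $B_{|x|/(8\tau)}(x)$, where the weights are essentially constant, then give \eqref{E}.

Now let $f=|x|^{-2\tau}w$ and $\mathcal I=\||x|^{-\tau}w\|$. Denote by $\varphi^o$ the odd extension of the restriction of $\varphi$ to $\R^n_+$. Define
\[
q=\mathcal E_\tau f^o,\qquad z_0=\mathcal E_{\tau-2}\,q,\qquad z_1=\mathcal E_{\tau-1}(\partial_yq)^o,
\]
and, in $\R^n_+$,
\[
h=\partial_yz_0-z_1,\qquad z=z_0-yh .
\]
The function $h$ is harmonic, so $\Delta^2z=f$ in $\R^n_+$. Since $z_0$ and $z_1$ are odd, the traces of $z$ and of $\partial_yz=z_1-y\partial_yh$ vanish on $\{y=0\}\setminus\{0\}$. By \eqref{E},
\[
\|q\|_{2,\tau-2}+\|z_0\|_{4,\tau-4}\le C\mathcal I,\qquad\|z_1\|_{2,\tau-3}+\|\partial_yz_0\|_{2,\tau-3}\le C\tau\mathcal I .
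\]
Hence $\|z\|_{2,\tau-4}\le C\tau\mathcal I$, with the norm taken over $\R^n_+$.

Let $\zeta=\theta z$, where $\theta\in C_0^\infty(\R^n\setminus\{0\})$ equals $1$ near $\supp w$ and $|D^j\theta|\le C|x|^{-j}$. Then $\zeta\in\HH$, and \eqref{hardy} gives $\|e^{-\Theta}[\zeta]_\lambda\|\le C\tau^3\mathcal I$. Thus
\[
\mathcal I^2=\int wf=\int\Delta w\,\Delta\zeta\le C\tau^3\mathcal I\,\|\Delta^2w\|_* .
\]
Since $\|\lambda^2e^\Theta w\|=\tau^2\mathcal I$, the result follows from \eqref{en}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{strip}]
By scaling, let $\lambda=1$. Put $f=e^{2\Theta}w$. We solve $\Delta^2z=f$ in $\{0<y<2L\}$, with $z=\partial_yz=0$ on $\{y=0\}$. Let $\widehat z,\widehat f$ be the Fourier transforms in $x'$ of $e^{-\Theta}z$ and $e^{-\Theta}f$. The equation becomes
\[
(\partial_y^2-\Lambda^2)^2\widehat z=\widehat f,\qquad\Lambda^2=|\xi|^2-|b|^2-2ib\cdot\xi,\qquad\re\Lambda\ge0 .
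\]
We have $|\Lambda|\le C(1+|\xi|)$ and $(\re\Lambda)^2\ge|\xi|^2-100$. The operators
\[
V_-\varphi(y)=\int_0^ye^{-\Lambda(y-t)}\varphi(t)\,dt,\qquad V_+\varphi(y)=-\int_y^{2L}e^{-\Lambda(t-y)}\varphi(t)\,dt
\]
are right inverses of $\partial_y+\Lambda$ and $\partial_y-\Lambda$. Their norms on $L^2(0,2L)$ are at most
\[
\min\{2L,1/\re\Lambda\}\le CL/(1+|\xi|).
\]
Take $\varphi_0=V_+^2\widehat f$, $\varphi_1=V_-\varphi_0$ and $\widehat z=V_-\varphi_1$. Then
\[
\partial_y\widehat z=\varphi_1-\Lambda\widehat z,\qquad\partial_y^2\widehat z=\varphi_0-2\Lambda\varphi_1+\Lambda^2\widehat z .
\]
So $\widehat z$ solves the equation, $\widehat z(0)=\partial_y\widehat z(0)=0$, and by Plancherel's theorem $\|e^{-\Theta}z\|_{H^2}\le CL^4\|e^\Theta w\|$.

Let $\zeta$ be the product of $\re z$ and a cutoff which is compactly supported in $\{y<2L\}$, equals $1$ near $\supp w$, and has derivatives bounded by $C$. By \eqref{hardy},
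\[
\|e^\Theta w\|^2=\int\Delta w\,\Delta\zeta\le CL^4\|e^\Theta w\|\,\|\Delta^2w\|_*,
\]
and \eqref{en} completes the proof.
\end{proof}

The first step of the next proof is the classical commutator argument, see \cite[Chapter VIII]{Ho}, in which we keep track of the variable convexity $\kappa$. The passage to a right-hand side in divergence form, through an auxiliary coercive problem, is also a known device. For Carleman estimates with such right-hand sides see \cite{IP,KLW}, and for the iteration of second order estimates see \cite{CK}.

\begin{proof}[Proof of Proposition \ref{inter}]
Let $\mathcal P=\dv(a\nabla\,\cdot\,)$.

\medskip\noindent\emph{Step 1.} We prove that, for $w\in H^2$ with compact support in $U$,
\begin{equation}\label{basic}
\|\kappa^{1/2}e^\Psi(|\nabla w|+\tau|w|)\|\le C\|e^\Psi\mathcal Pw\| .
\end{equation}
We may assume that $w$ is smooth. Let $\vartheta=x/|x|$ and $H=D^2\Psi$. In $U$ we have $\tau/8\le|\nabla\Psi|\le10\tau$ and
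\[
H(\xi,\xi)=\frac{\tau}{|x|^2}\left(2(\vartheta\cdot\xi)^2-|\xi|^2\right)+2\ep\tau|\xi|^2+\psi''\xi_n^2 .
\]
For a constant $c_1\in(0,1)$ to be chosen, define
\[
h=-\Delta\Psi-2\tau|x|^{-2}-2c_1\kappa,\qquad X=a\nabla\Psi .
\]
By \eqref{sys3}, \eqref{par} and \eqref{kappa},
\begin{equation}\label{err}
|H|+|h|\le C\ep^{-3}\kappa,\qquad|\nabla h|\le C\ep\kappa\tau,\qquad|DX-H|\le C\ep\kappa .
\end{equation}
With $z=e^\Psi w$ we have $e^\Psi\mathcal Pw=Z_1+Z_2-(h+\dv X)z$, where
\[
Z_1=\mathcal Pz+(X\cdot\nabla\Psi)z,\qquad Z_2=-2X\cdot\nabla z+hz .
\]
Integration by parts, with summation over repeated indices, gives
\begin{multline*}
\int Z_1Z_2=\int\Big(2a_{ij}\,\partial_iX_k\,\partial_jz\,\partial_kz-\dv(a_{ij}X)\,\partial_iz\,\partial_jz+\dv\big((X\cdot\nabla\Psi)X\big)z^2\\
-h\,a\nabla z\cdot\nabla z-z\,a\nabla z\cdot\nabla h+h(X\cdot\nabla\Psi)z^2\Big).
\end{multline*}
By \eqref{sys3}, \eqref{kappa} and \eqref{err}, the integrand equals $2\mathcal Q+O\big(\ep\kappa(|\nabla z|^2+\tau^2z^2)\big)$, where
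\[
\mathcal Q=H(\nabla z,\nabla z)+H(\nabla\Psi,\nabla\Psi)z^2+\left(\tau|x|^{-2}+c_1\kappa\right)\left(|\nabla z|^2-|\nabla\Psi|^2z^2\right).
\]
The terms of $\mathcal Q$ containing $\nabla z$ add up to at least $c_1\kappa|\nabla z|^2$. The coefficient of $z^2$ is
\[
-\frac{2\tau}{|x|^2}\left(|\nabla\Psi|^2-(\vartheta\cdot\nabla\Psi)^2\right)+(2\ep\tau-c_1\kappa)|\nabla\Psi|^2+\psi''(\partial_y\Psi)^2 .
\]
As $\Psi_0$ is radial, $|\nabla\Psi|^2-(\vartheta\cdot\nabla\Psi)^2\le(\psi')^2\le4\ep^2\tau^2$. So, for small $\overline\ep$, this coefficient is at least
\[
\tfrac1{64}\ep\tau^3+\psi''(\partial_y\Psi)^2-100c_1\kappa\tau^2 .
\]
If $y\le\ep/256$, then $\partial_y\Psi\ge\frac12\ep\tau-64\tau y\ge\frac14\ep\tau$, and so $\psi''(\partial_y\Psi)^2\ge\kappa\tau^2/16$. If $y\ge\ep/256$, then $\kappa\le\ep\tau$. In both cases the first two terms add up to at least $\kappa\tau^2/64$. Choosing $c_1=1/12800$, we get $\mathcal Q\ge c_1\kappa(|\nabla z|^2+\tau^2z^2)$. Hence, for small $\overline\ep$,
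\[
c_1\int\kappa(|\nabla z|^2+\tau^2z^2)\le\int Z_1Z_2\le\|Z_1+Z_2\|^2\le2\|e^\Psi\mathcal Pw\|^2+C\ep^{-6}\|\kappa z\|^2 .
\]
The last term is absorbed, because $\ep^{-6}\kappa\le2\ep^2\tau^2$. This proves \eqref{basic}.

\medskip\noindent\emph{Step 2: proof of \eqref{c1}.} Apply \eqref{basic} to $\kappa^{1/2}w$. By \eqref{sys3} and \eqref{kappa},
\begin{align*}
|\mathcal P(\kappa^{1/2}w)-\kappa^{1/2}a:D^2w|&\le C\kappa^{1/2}\left(y^{-1}|\nabla w|+y^{-2}|w|\right)\\
&\le C\ep^{1/2}\kappa\left(|\nabla w|+\tau|w|\right).
\end{align*}
Absorbing this error, we find
\begin{equation}\label{first}
\|\kappa e^\Psi(|\nabla w|+\tau|w|)\|\le C\|\kappa^{1/2}e^\Psi a:D^2w\| .
\end{equation}
The weight $\kappa e^\Psi$ satisfies $|D^j(\kappa e^\Psi)|\le C\tau^j\kappa e^\Psi$ for $j=1,2$. From the identity $\|D^2(\kappa e^\Psi w)\|=\|\Delta(\kappa e^\Psi w)\|$ and the smallness of $a-I$, we deduce
\[
\|\kappa e^\Psi D^2w\|\le C\|\kappa e^\Psi a:D^2w\|+C\tau\|\kappa e^\Psi(|\nabla w|+\tau|w|)\| .
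\]
Since $\kappa\le\tau\kappa^{1/2}$ and $y^{-1}\le\tau$ in $U$, this and \eqref{first} give \eqref{c1}.

\medskip\noindent\emph{Step 3: proof of \eqref{c2}.} Let the subscript $t$ denote mollification at scale $t$. As $a$ is Lipschitz in $U$, Friedrichs' lemma gives $\partial_j\big(a_{ij}q_t-(a_{ij}q)_t\big)\to0$ in $L^2$. So $q_t$ satisfies an equation of the same form, with data converging to $f,f_0$ in $L^2$. We may therefore assume that $q$ is smooth. Then
\[
\mathcal Pq=-\dv\widetilde f+f_0,\qquad\widetilde f_i=f_i+q\,\partial_ja_{ij},\qquad|\widetilde f|\le|f|+C\ep\kappa^{1/2}|q| .
\]
Let $q_1\in H^1_0(U)$ solve $\mathcal Pq_1-K\tau^2q_1=-\dv\widetilde f+f_0$, where $K$ is a large constant depending only on $n$. Testing with $e^{2\Psi}q_1$ and using $|\nabla\Psi|\le10\tau$, we get
\[
\|e^\Psi(|\nabla q_1|+\tau|q_1|)\|\le C\mathcal F,\qquad\mathcal F:=\|e^\Psi(|\widetilde f|+\tau^{-1}|f_0|)\| .
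\]
Take $\theta\in C_0^\infty(U)$ with $\theta=1$ on $U'$ and $|D^j\theta|\le C\tau^j$. Then
\[
\mathcal P(q-\theta q_1)=-K\tau^2\theta q_1-2a\nabla\theta\cdot\nabla q_1-q_1\mathcal P\theta .
\]
The right-hand side is in $L^2$, so $q-\theta q_1\in H^2$. By \eqref{basic}, $\tau\|\kappa^{1/2}e^\Psi(q-\theta q_1)\|\le C\tau\mathcal F$. Since $\kappa^{1/2}\le\tau$, it follows that
\[
\|\kappa^{1/2}e^\Psi q\|\le C\mathcal F\le C\|e^\Psi(|f|+\tau^{-1}|f_0|)\|+C\ep\|\kappa^{1/2}e^\Psi q\| .
\]
For small $\overline\ep$, this is \eqref{c2}.
\end{proof}

\end{document}
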